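\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title[Escape-time pictures in polylogarithmic time]{Escape-time pictures of Julia sets and of the Mandelbrot set can be drawn in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complexity upper bounds, Julia sets, Mandelbrot set, transversality.}
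\subjclass[2020]{68Q25, 37F10 and 37F46.}

\begin{document}

\begin{abstract}
We show that a pixel of size $2^{-n}$ in the picture of the Mandelbrot set produced by $N$ iterations can be decided in time polynomial in $n$ and $\log N$. The same holds for quadratic filled Julia sets, with one algorithm for all parameters and no assumption on the dynamics. We deduce that a quadratic Julia set is poly-time computable unless the iterates of the map come arbitrarily close to the identity on small disks. In particular, a real quadratic Julia set can have high complexity only if the multipliers of its cycles accumulate on the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Julia sets of the maps $f_c(z)=z^2+c$ and the Mandelbrot set $\cM$ are usually drawn by the escape-time method. One iterates $N$ times and paints a point white if its orbit has left a large disk (see \cite{BC}). This takes $N$ steps per pixel. The known upper bounds on the complexity of Julia sets describe situations in which this cost is small or can be avoided.

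For hyperbolic maps \cite{Br1,Re}, for non-parabolic maps with non-recurrent critical orbits \cite{Du}, and for Collet--Eckmann maps \cite{DY2}, polynomially many iterates give $n$ bits of precision. In two cases exponentially long pieces of orbits have been skipped. Braverman \cite{Br2} did this for parabolic maps, using the expansion of the iterates at the parabolic point. Dudko and Yampolsky \cite{DY1} did it for the Feigenbaum map, using its self-similarity. Programs for drawing $\cM$ also skip iterations, by power series along a reference orbit \cite{Ma}, but with no guarantee of a gain.

In the opposite direction, Julia sets of arbitrarily high complexity were found among Siegel quadratics by Binder, Braverman and Yampolsky \cite{BBY}, among real quadratics by Rojas and Yampolsky \cite{RY}, and among Cremer quadratics by Dudko and Yampolsky \cite{DY3}. The last two constructions use infinitely many parabolic implosions. As for $\cM$, Hertling \cite{He} showed that density of hyperbolicity implies its computability. His argument gives no time bound.

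This leaves two questions. Does skipping iterations require a special structure in the map? And can a Julia set be hard in the absence of nearly indifferent dynamics? We answer both in the negative.

\begin{theorem}
The escape-time pictures with $N$ iterations of the Mandelbrot set and of quadratic filled Julia sets can be computed with $n$ bits of precision in time polynomial in $n$ and $\log N$.
\end{theorem}

The dependence on $N$ cannot be removed, by \cite{RY}. The theorem reduces upper bounds on complexity to a geometric problem: how long can a point at distance $2^{-n}$ from the set take to escape? Any bound of the form $2^{n^{O(1)}}$ now gives a poly-time algorithm. We prove such a bound whenever the iterates stay away from the identity. For real maps this gives the following converse to \cite{RY}, with no hypothesis on recurrence or renormalization.

\begin{theorem}\label{t:real}
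If $c\in\RR$ and the Julia set of $f_c$ is not poly-time computable, then $f_c$ has a sequence of repelling cycles whose multipliers tend to $1$ in modulus.
\end{theorem}

For $\cM$ itself we do not prove the geometric bound, so poly-time computability of $\cM$ is obtained here only conditionally (Corollary~\ref{c:limit}).

\section{Preliminaries}

\subsection*{Computational complexity of sets}
We use the bit model of \cite{BY,RY}. To \emph{decide a pixel} of a compact set $X\subset\CC$ means, given $n\ge0$ and a dyadic point $p$ with $O(n)$ digits, to output $1$ if $\dist(p,X)<2^{-n}$ and $0$ if $\dist(p,X)>2\cdot2^{-n}$. In the remaining case both answers are allowed. The set is \emph{poly-time} if this can be done in time polynomial in $n$. The parameter of a Julia set is supplied by an oracle, and reading $m$ digits of it costs $m$ steps.

\subsection*{Escape-time pictures and the statement of the main result}
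Let $K_c$ be the filled Julia set of $f=f_c$ and let $J_c=\partial K_c$. We assume $|c|\le4$; all other parameters lie outside $\cM$ and are hyperbolic. The escape-time pictures are the sets
$$K_{c,N}=\{z:|f_c^N(z)|\le4\},\qquad \cM_N=\{c:|f_c^N(c)|\le4\}.$$
They decrease to $K_c$ and to $\cM$.

\begin{main}
There are deterministic algorithms which, given $N$ in binary, decide a pixel of size $2^{-n}$ of $\cM_N$, and of $K_{c,N}$, in time bounded by a polynomial in $n$ and $\log N$. Neither the algorithms nor the polynomial depend on $c$.
\end{main}

For $X=K_c$ or $X=\cM$, let $E_X(n)$ be the least $N$ for which the corresponding picture $X_N$ lies in the $2^{-n}$-neighborhood of $X$. A pixel of $X$ of size $2^{-n}$ is decided by boundedly many pixels of $X_N$ of size $2^{-n-3}$, for any $N\ge E_X(n+3)$. This gives:

\begin{corollary}\label{c:limit}
If $X=K_c$ or $X=\cM$, and $E_X(n)\le2^{n^{O(1)}}$, then $X$ is poly-time.
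\end{corollary}

\begin{defn}
The map $f$ is \emph{uniformly discrete} if there is $\eta_0>0$ such that $\sup_{B(z,r)}|f^p-\mathrm{id}|\ge\eta_0r$ for every disk $B(z,r)$ and every $p\ge1$.
\end{defn}

\begin{theorem}\label{t:classes}
\begin{enumerate}
\item[(a)] If $f_c$ is uniformly discrete, then $J_c$ is poly-time.
\item[(b)] If $f_c$ has a fixed Siegel disk with rotation number of bounded type, then $K_c$ is poly-time.
\end{enumerate}
\end{theorem}

The Main Theorem is proved in \S\ref{s:main}, and Theorems \ref{t:real} and \ref{t:classes} in \S\ref{s:escape}.

\subsection*{Green's function and inverse branches}
For the standard facts on quadratic maps see \cite{DH,Mi}. The Green's function $G=\lim2^{-j}\log^+|f^j|$ is positive and harmonic off $K_c$, and $G\circ f=2G$. For $|z|\ge4$ it differs from $\log|z|$ by at most $\log(4/3)$. Hence $G>1$ for $|z|\ge4$ and $G<2$ for $|z|\le4$. We write $v_j=f^j(0)$, so that $v_1=c$.

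By Koebe's theorem, if $g$ is univalent on $B(x,\tau)$ and $|\zeta-x|=s\tau$, then
$$\frac{s\tau}{(1+s)^2}\le\frac{|g(\zeta)-g(x)|}{|g'(x)|}\le\frac{s\tau}{(1-s)^2},\qquad
\frac{1-s}{(1+s)^3}\le\frac{|g'(\zeta)|}{|g'(x)|}\le\frac{1+s}{(1-s)^3}.$$
In particular $|g(x)|\ge\tau|g'(x)|/4$ if $g$ omits $0$.

The following notation, adapted from \cite{LPS}, is used throughout. Let $z_j=f^j(z_0)$, $0\le j\le T$, be an orbit segment with $z_j\ne0$ for $j<T$. Put
$$D_j=|Df^j(z_0)|,\qquad x=z_T,\qquad x_j=z_{T-j}.$$
Let $g_j$ be the local inverse of $f^j$ with $g_j(x)=x_j$. Given $\tau_0>0$, let $\tau_j\le\tau_0$ be the largest radius such that $g_j$ extends holomorphically to $B(x,\tau_j)$. The extension is univalent, and it omits $0$ if $j\ge1$. The radii $\tau_j$ do not increase. We call $j$ a \emph{drop} if $\tau_j<\tau_{j-1}$. Since $g_j^2=g_{j-1}-c$, at a drop $g_{j-1}$ takes the value $c$ on the circle of radius $\tau_j$. Therefore
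\begin{equation}\label{e:drop}
|v_j-x|=\tau_j,\qquad g_k(v_j)=v_{j-k}\quad(0\le k<j).
\end{equation}

\section{Proof of the Main Theorem}\label{s:main}

We first show that an orbit can be computed quickly if the derivatives along it are neither very large nor very small. We then show that the orbits of white pixels have this property, in the dynamical plane and in the parameter plane. In this section $C$ and the implied constants are absolute.

\subsection{Skipping iterations}

\begin{defn}
An orbit segment $z_0,\dots,z_T$ is \emph{$m$-regular} if
$$2^{-m}\le|Df^{j-i}(z_i)|\le2^m\quad\text{for all }0\le i\le j\le T.$$
\end{defn}

In particular $2^{-m}\le2|z_j|\le2^m$ for $j<T$.

\begin{theorem}\label{t:skip}
There is an algorithm with inputs $c,z,T,m,n$ which runs in time polynomial in $m$, $n$ and $\log T$, and either reports failure or outputs $f_c^T(z)$ with error at most $2^{-n}$. It reads $c$ and $z$ with a precision $2^{-W}$, where $W$ is polynomially bounded, and its output is correct for all $c,z$ compatible with this reading. It does not fail if $z,\dots,f_c^T(z)$ is $m$-regular.
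\end{theorem}

The algorithm tabulates power series of long iterates on polynomially many disks. These are Whitney disks for the complement of about $\log T$ points of the critical orbit.

Fix $L\ge1$ with $T\le2^L$ and $L=O(\log(T+2))$. We may assume $m\ge L$. Put $\mu=m+L+1$ and $\delta=2^{-3\mu-L-4}$. A \emph{set of anchors} is a set $A\ni0$ of at most $L+1$ dyadic points with the following property: if $t=2^i<T$ and $v_1,\dots,v_t$ is $(\mu+20L)$-regular, then $\dist(v_t,A)\le\delta$. Assume for now that such a set is given. Define
$$\omega(z)=\max(\dist(z,A),\delta),\qquad
y_j(z)=|Df^j(z)|\,\frac{\omega(z)}{\omega(f^j(z))}.$$
The function $\omega$ is $1$-Lipschitz, and $y_{s+t}(z)=y_s(z)\,y_t(f^s(z))$.

\begin{lemma}\label{l:anchor}
Let $T'\le T$, let $z_0,\dots,z_{T'}$ be $\mu$-regular, and let $y_j(z_0)\le4$ for all $j<T'$. Then $f^{T'}$ is univalent on $B(z_0,\omega(z_0)/1024L^2)$.
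\end{lemma}

\begin{proof}
Put $r=\omega(z_0)/4$, so that $\omega(z_j)\ge rD_j$ for $j<T'$.

Suppose first that $r\le2^{\mu+1}\delta=2^{-2\mu-L-3}$. For $z\in B(z_0,r)$ the differences $e_j=f^j(z)-z_j$ satisfy $e_{j+1}=2z_je_j(1+e_j/2z_j)$. By induction, $|e_j|\le2rD_j$ and $|e_j/2z_j|\le2^{-L-2}$ for $j<T'$. As $f$ is injective on $B(z_j,|z_j|)$, the map $f^{T'}$ is injective on $B(z_0,r)$.

Otherwise $rD_j>2\delta$, and so
\begin{equation}\label{e:away}
\dist(z_j,A)\ge rD_j>2\delta\qquad(j<T').
\end{equation}
Pull back from $x=z_{T'}$ with $\tau_0=rD_{T'}/32L^2$. As in the method of shrinking neighborhoods \cite{Pr}, we give up a little of the radius at each stage. Here a stage is a doubling of time. We claim that
$$\tau_j\ge\rho_i:=(1-i/2L)\,\tau_0\qquad\text{for }j\le\min(2^i,T').$$
This holds for $i=0$, since $|x-c|=|z_{T'-1}|^2\ge rD_{T'}/2$.

Suppose it holds for $i$ and fails for $i+1$, and put $t=2^i<T'$. Then $\min(\tau_j,\rho_i-\tau_0/4L)$ decreases by more than $\tau_0/4L$ for $t\le j\le 2t$. So there is a drop $j\in(t,2t]$ with
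$$\tau_j<\rho_i-\tau_0/4L,\qquad \tau_j/\tau_{j-1}\le1-2^{-L}/4L.$$
By the second inequality and Koebe's theorem, for $k,k'<j$ the values of $|g_k'/g_{k'}'|$ at $v_j$ and at $x$ differ by a factor at most $2^{20L}$. By \eqref{e:drop}, the segment $v_1,\dots,v_j$ is therefore $(\mu+20L)$-regular, and $\dist(v_t,A)\le\delta$.

On the other hand, $g_{j-t}$ is univalent on $B(x,\rho_i)$ and maps $v_j$ to $v_t$. With $s=T'-(j-t)<T'$, the first inequality gives
$$|v_t-z_s|\le16L^2\tau_0D_s/D_{T'}=rD_s/2.$$
This contradicts \eqref{e:away} and proves the claim. Thus $\tau_{T'}\ge\tau_0/2$, and the image of $g_{T'}$ contains $B(z_0,r/256L^2)$.
\end{proof}

Put $\kappa=1/100L$, $\eta=\kappa/10^7L^2$, and $\beta_k=(1+4\kappa)^k$. Note that $\beta_k<2$ for $k\le L$. Under the assumptions of Lemma~\ref{l:anchor}, Koebe's theorem shows that for $|b-z_0|\le\eta\,\omega(z_0)$ and $j\le T'$,
\begin{equation}\label{e:compare}
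\frac{|Df^j(b)|}{|Df^j(z_0)|}\quad\text{and}\quad\frac{\min(y_j(b),3)}{\min(y_j(z_0),3)}\quad\text{lie between }(1+\kappa/10)^{\pm1}.
\end{equation}
For the second ratio, use $|\omega(f^j(b))-\omega(z_j)|\le2\eta\,\omega(z_0)D_j$.

Let $2^k\le T$. Call a point $a$ \emph{$k$-admissible} if $a,\dots,f^j(a)$ is $(\mu-k)$-regular for every $j\le2^k$ such that $y_i(a)\le\beta_k$ for all $i<j$.

\begin{lemma}\label{l:transfer}
Suppose that $z,\dots,f^j(z)$ is $(\mu-k-1)$-regular for every $j\le2^k$ such that $y_i(z)\le(1+\kappa/10)\beta_k$ for all $i<j$. Let $|b-z|\le\eta\,\omega(z)$. Then $b$ is $k$-admissible. Moreover, if $j\le2^k$ and $y_i(b)\le\beta_k$ for all $i<j$, then \eqref{e:compare} holds for $z_0=z$ up to time $j$.
\end{lemma}

\begin{proof}
Use induction on $j$. The comparison up to time $j-1$ gives $y_i(z)\le(1+\kappa/10)\beta_k$ for $i<j$. So the orbit of $z$ is $(\mu-k-1)$-regular up to time $j$, and \eqref{e:compare} holds up to time $j$. This makes the orbit of $b$ $(\mu-k)$-regular up to time $j$.
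\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:skip}]
\textbf{Certified expansions.} All numbers are rounded to a working precision of $W$ binary places. A \emph{certified expansion} of $f^s$ on $\Delta=B(a,r)$ is a polynomial $U=\sum_{i\le W}U_i((z-a)/r)^i$ together with a number $e$ such that $|f^s-U|\le e$ on $\Delta$. Let $(V,e')$ be a certified expansion of $f^t$ on $\Delta'=B(b,r')$. If
\begin{equation}\label{e:check}
|U_0-b|+\sum_{i\ge1}|U_i|+e<r',
\end{equation}
then $U$ and $f^s$ both map $\Delta$ into $\Delta'$, and so
$$|f^{s+t}-V\circ U|\le e'+e\sum i|V_i|/r'\quad\text{on }\Delta.$$
We truncate and round $V\circ U$, and add the moduli of everything discarded to the error. The result is a certified expansion of $f^{s+t}$.

Suppose in addition that $r,r'\ge2^{-O(\mu)}$, that $e'\le1$, and that $f^{s+t}$ and $f^t$ are bounded by $2^{O(\mu)}$ on $B(a,2r)$ and $B(b,2r')$ respectively. Then Cauchy's estimates bound the new error by
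\begin{equation}\label{e:error}
(2^\mu W)^{O(1)}(e+e'+2^{-W}).
\end{equation}

\smallskip\noindent\textbf{The table.} Choose a set of dyadic \emph{grid points} such that every $z$ with $|z|\le2^\mu$ is within $\kappa\eta\,\omega(z)/100$ of one of them. It suffices to take $O((\kappa\eta)^{-2})$ points for each anchor and each of $O(\mu)$ dyadic scales.

The table has an entry for each grid point $a$ and each level $k$ with $2^k\le T$. An entry is either blank, or consists of a time $1\le t\le2^k$ and a certified expansion of $f^t$ on
$$\Delta_k(a)=B(a,\eta\,\omega(a)/\beta_k).$$
At level $0$ take $t=1$, and include the uncertainty of $c$ in the error. At level $k\ge1$, start with $s=0$ and the identity on $\Delta_k(a)$, and repeat the following step.
\begin{quote}
Let $b$ be the grid point nearest to the computed value of $f^s(a)$. Check \eqref{e:check}, compose with the entry of level $k-1$ at $b$, and add its time to $s$. If $s>2^{k-1}$, or if the computed value of $y_s(a)$ is at least $1+2\kappa$, stop and record the result.
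\end{quote}
The entry is left blank if a blank entry is called, if a check fails, or if the polynomial time allowed by the analysis below is exceeded.

We claim that if $a$ is $k$-admissible, then its entry is completed in $O(\mu L)$ steps, and its time $t$ satisfies
\begin{equation}\label{e:entry}
y_j(a)\le\beta_k\ \text{ for }j<t,\qquad\text{and}\qquad t>2^{k-1}\ \text{ or }\ y_t(a)\ge1+\kappa.
\end{equation}
The same induction shows that \eqref{e:error} applies at every step. All errors in such entries, and in the final run described below, are then at most $(2^\mu W)^{O(\mu L^2)}2^{-W}$. A polynomially bounded $W$ makes this smaller than $2^{-n-C\mu}$, which is negligible in the inequalities that follow.

Level $0$ is clear. At level $k$, suppose that we have reached time $s$ without stopping and that $y_j(a)\le\beta_k$ for $j<s$. Then $s\le2^{k-1}$ and $y_s(a)\le1+3\kappa$. Write $a_s=f^s(a)$. By admissibility the orbit of $a$ is $\mu$-regular up to time $s+1$. Thus $|a_s|\le2^\mu$ and $|b-a_s|\le\kappa\eta\,\omega(a_s)/50$. By Lemma~\ref{l:anchor} and Koebe's theorem,
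$$\sum_{i\ge1}|U_i|\le(1+\kappa/10)(1+3\kappa)\,\eta\,\omega(a_s)/\beta_k.$$
The radius of $\Delta_{k-1}(b)$ is $(1+4\kappa)\eta\,\omega(b)/\beta_k$, so \eqref{e:check} holds.

Since $(1+3\kappa)(1+\kappa/10)\beta_{k-1}\le\beta_k$, Lemma~\ref{l:transfer} applies to $a_s$ at level $k-1$. So $b$ is $(k-1)$-admissible, and its entry has a time $t'$ satisfying \eqref{e:entry}. By \eqref{e:compare}, we have $y_j(a)\le\beta_k$ for $j<s+t'$, and
$$t'>2^{k-2}\quad\text{or}\quad y_{s+t'}(a)\ge(1+\kappa/2)\,y_s(a).$$
Lemma~\ref{l:anchor} now supplies the bounds needed for \eqref{e:error}. The first alternative occurs at most twice. Until we stop, $2^{-O(\mu)}\le y_s(a)\le2$, so the second occurs $O(\mu/\kappa)$ times. This proves the claim.

\smallskip\noindent\textbf{The final run.} Start from $z$, with error $2^{-W}$. At time $s<T$ choose $k$ with $2^k\le T-s<2^{k+1}$. Evaluate the entry of level $k$ at the grid point nearest to $f^s(z)$, again checking \eqref{e:check} and keeping track of the error. Report failure in the same circumstances as above. Any output is correct, whatever the input.

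If the orbit is $m$-regular, all entries called are admissible by Lemma~\ref{l:transfer}. Each call either removes a quarter of the remaining time or multiplies $y_s(z)$ by at least $1+\kappa/2$. As $|\log y_s(z)|=O(\mu)$, there are $O(\mu L^2)$ calls.

\smallskip\noindent\textbf{The anchors.} Begin with $0$ and an approximation of $v_1=c$. For $t=2,4,8,\dots$ with $t<T$, run the above procedure to compute $v_t=f^{t-1}(c)$, with regularity parameter $\mu+20L$ and with the anchors found so far. Ask for $C\mu$ digits, which is enough for all these runs. If a run succeeds, add its output to $A$. If $v_1,\dots,v_t$ is $(\mu+20L)$-regular, then so are its initial segments, and by induction all earlier runs have succeeded. The current run then has a set of anchors, and it succeeds too.
\end{proof}

\subsection{Escaping orbits are regular}

Levin, Przytycki and Shen \cite{LPS} showed that, away from attracting basins and from the critical point, the derivative $|Df^T|$ decays subexponentially in $T$. We need a bound which is quasi-polynomial in $T$ and uniform in $c$. It comes from the fact that two deep drops at comparable times force periodicity.

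\begin{lemma}\label{l:two}
Let $x\notin K_c$ and $t\ge1$. At most one drop $j\in(t,2t]$ satisfies $\tau_j\le\tau_t/10^4t^2$.
\end{lemma}

\begin{proof}
Suppose that $j'<j$ are two such drops. Put $s=\tau_t/10^4t^2$, $r=\tau_t/8t$ and $p=j-j'<t$. The map $g=g_p$ is univalent on $B(x,\tau_t)$, and $g(v_j)=v_{j'}$. Both of these points are within $s$ of $x$. Hence $|g(x)-x|\le(2\lambda+1)s$, where $\lambda=|g'(x)|$.

If $\lambda\ge1+1/t$, then by Koebe's theorem
$$g(B(x,r))\supset B\big(x,\lambda r(1-1/2t)\big)\supset B(x,r).$$
Then $f^p$ maps $B(x,r)$ into itself, which contradicts $x\notin K_c$. So $\lambda<1+1/t$, and
$$|g(\zeta)-x|\le(1+2/t)|\zeta-x|+5s\quad\text{on }B(x,r).$$
Since $e^4(2s+10ts)<r$, the first $2t$ iterates of $g$ map $B(x,2s)$ into $B(x,r)$.

For $l=k+qp\le j$ with $0\le k<p$, define $h_l=g_k\circ g^q$ on $B(x,2s)$. This is an inverse branch of $f^l$, and $f\circ h_l=h_{l-1}$. We claim that $h_l=g_l$ on their common disk for all $l<j$. This is clear for $l<p$. If it holds for $l-p$, then by \eqref{e:drop}
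$$h_l(v_j)=h_{l-p}(v_{j'})=g_{l-p}(v_{j'})=v_{j-l}=g_l(v_j),$$
and two inverse branches which agree at a point coincide. Taking $l=j-1$ gives $f(h_j(v_j))=c$. Thus $h_j(v_j)=0$, which is impossible for an inverse branch.
\end{proof}

Apply the lemma for $t=1,2,4,\dots$. If $x\notin K_c$, $T\le2^L$ and $M\ge1$, we obtain
\begin{equation}\label{e:total}
\tau_j\ge\tau_{j-1}/M\ \text{ for all }j\in(j_0,T]\quad\Longrightarrow\quad
\tau_T\ge\tau_{j_0}\,(10^44^LM)^{-(L+1)}.
\end{equation}
It remains to control single large drops, which come from close approaches to $0$.

\begin{lemma}\label{l:scale}
For all $c$, $L\ge1$ and $S\ge10$ there is a radius $\delta\le1/S$, with $\log(1/\delta)\le CL(L^2+\log S)$, which has the following property. If $z_0\notin K_c$ and $T\le2^L$ is the first time at which $|z_T|<\delta$, then $g_T$ extends to $B(z_T,S\delta)$.
\end{lemma}

\begin{proof}
Fix a large absolute constant $M$ and put $\Lambda=S(10^44^LM)^{L+1}$. Suppose that the property fails for some $\delta\le1/\Lambda$, and pull back along an orbit for which it fails, with $\tau_0=1$. By \eqref{e:total} there is a last $j$ with $\tau_j<\tau_{j-1}/M$, and $\sigma:=\tau_j<\Lambda\delta$.

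The map $g=g_{j-1}$ is univalent on $B(x,M\sigma)$. Put $\beta=|g'(v_j)|=1/|Df^{j-1}(c)|$. As $M$ is large,
$$\tfrac12\beta|\zeta-v_j|\le|g(\zeta)-c|\le2\beta|\zeta-v_j|\quad\text{on }B(x,100\sigma).$$
In particular $\beta\sigma/2\le|x_j|^2\le2\beta\sigma$, and
\begin{equation}\label{e:cover}
g(B(x,17\sigma))\supset B(c,4|x_j|^2)=f(B(0,2|x_j|)).
\end{equation}
Since $x_j$ escapes, $f^j$ does not map $B(0,2|x_j|)$ into itself. Hence $|x|+17\sigma>2|x_j|$. As $|x|<\delta\le|x_j|$, we get $|x|<|x_j|<17\sigma$. We record four consequences.
\begin{enumerate}
\item[(i)] $|v_j|<18\Lambda\delta$, and $\delta/2\Lambda\le1/|Df^{j-1}(c)|\le600\Lambda\delta$.
\item[(ii)] For $1\le i<j$, the map $f^i$ has no zero in $B(0,\delta)$. Indeed, by \eqref{e:cover} we have $f^i=g_{j-i}\circ f^j$ there.
\item[(iii)] The map $f^j$ has a zero of modulus less than $160\Lambda\delta$, namely $\sqrt{g(0)-c}$.
\item[(iv)] For $1\le i<j$, the map $f^{j-i}$ has a zero of modulus at most $2|v_i|$, namely $g_{j-i}(0)$. Indeed, $g_{j-i}$ is univalent on $B(x,M\sigma)$, omits $0$, and maps $v_j$ to $v_i$.
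\end{enumerate}

Suppose now that the property fails for each of the radii $\delta_a=(10^4\Lambda^2)^{-a}$, $1\le a\le2L+3$. Let $j_a\le2^L$ be the corresponding times. They are distinct by (i), and increasing by (ii) and (iii). By (iv) and (i), the map $f^{j_{a+2}-j_{a+1}}$ has a zero in $B(0,\delta_a)$. Hence $j_{a+2}\ge j_{a+1}+j_a>2j_a$ by (ii). This gives $j_{2L+3}>2^L$, a contradiction.
\end{proof}

\begin{prop}\label{p:regular}
Let $z_0\notin K_c$, $T\le2^L$ and $|z_T|\le100$. If $f^T$ is univalent on $B(z_0,2^{-n})$, then $z_0,\dots,z_T$ is $m$-regular with $m=CL^2(n+L^2)$.
\end{prop}

\begin{proof}
All the points $z_j$ have modulus at most $100$. For $j<T$ the map $f^j$ is univalent and omits $0$ on the given disk, so
\begin{equation}\label{e:upper}
D_j\le2^{n+2}|z_j|.
\end{equation}
Take $\delta$ from Lemma~\ref{l:scale} with $S=2^{n+11}$. Suppose that the orbit first enters $B(0,\delta)$ at a time $t<T$. Then $t\ge1$ by \eqref{e:upper}. Koebe's theorem for the inverse branch gives $|z_0|\ge S\delta/4D_t>2^{-n-4}S>100$, which is false. So $|z_j|\ge\delta$ for all $j<T$.

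Now pull back along any subsegment, with $\tau_0=1$. All branches take values in $B(0,101)$. At a drop, the Schwarz lemma gives
$$\delta^2\le|x_j|^2=|g_{j-1}(x)-g_{j-1}(v_j)|\le202\,\tau_j/\tau_{j-1}.$$
So \eqref{e:total} applies with $M=202/\delta^2$. By Cauchy's estimate for the last branch, the derivative along the subsegment is at least $2^{-CL^2(n+L^2)}$. The upper bound follows from this, from \eqref{e:upper}, and from $|Df^{j-i}(z_i)|=D_j/D_i$.
\end{proof}

\subsection{Transversality outside the Mandelbrot set}

To use Proposition~\ref{p:regular} in the parameter plane, we must show that if $c$ is far from $\cM$, then it is not extremely close to $K_c$.

\begin{prop}\label{p:param}
Let $|c|\le4$, $c\notin\cM_N$ and $\dist(c,\cM)\ge2^{-n}$. If $T\le N$ and $|f^T(c)|\le100$, then $c,\dots,f^T(c)$ is $m$-regular, with $m$ bounded by a polynomial in $n$ and $\log N$.
\end{prop}

Put $\gamma=G(c)>2^{-N}$. If $\gamma\ge1/8$, then $T$ is bounded and the statement follows by compactness. So assume $\gamma<1/8$. Let $\psi$ be the exponential followed by the inverse B\"ottcher map. It is defined for $\operatorname{Re}w>G(0)=\gamma/2$, it is injective modulo $2\pi i$, and
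$$G(\psi(w))=\operatorname{Re}w,\qquad f(\psi(w))=\psi(2w).$$
Put $\Omega_k=\{G<2^{-k}\}$. Let $\mathcal Q\subset L^1(\Omega_0)$ be the closed subspace of functions which are holomorphic except for simple poles at the points $v_j$, $j\ge1$. The push-forward of quadratic differentials,
$$\cT q(z)=\sum_{f(\zeta)=z}\frac{q(\zeta)}{f'(\zeta)^2},$$
acts on $\mathcal Q$ and satisfies $\int_Y|\cT q|\le\int_{f^{-1}(Y)}|q|$. The next lemma is a quantitative form of Thurston's contraction principle (for the principle itself see \cite{Ep}).

\begin{lemma}\label{l:resolvent}
The operator $1-\cT$ is invertible on $\mathcal Q$, and $\|(1-\cT)^{-1}\|\le CN^4$.
\end{lemma}

\begin{proof}
Let $q\in\mathcal Q$ and $\eps=\|q-\cT q\|$. Then $\int_{\Omega_k}|q|\le\eps+\int_{\Omega_{k+1}}|q|$. So every ring $\Omega_k\setminus\Omega_{k+1}$ has mass at most $\eps$.

Put $h=(q\circ\psi)(\psi')^2$, and let $s=\operatorname{Re}w_0\in[\gamma,1/2]$. The disk $B(w_0,s/4)$ is mapped injectively by $\psi$ into two of the rings, so the integral of $|h|$ over it is at most $2\eps$. It contains at most one pole $w_*$ of $h$; put $w_*=w_0$ if there is none. The mean value inequality for $(w-w_*)h(w)$ gives
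$$|h(w)|\le\frac{C\eps}{s\,|w-w_*|}\quad\text{on }B(w_0,s/8).$$
So every straight segment in $B(w_0,s/8)$ has length $O(\sqrt\eps)$ in the metric $|h|^{1/2}|dw|$.

There are at most $N$ poles in the Jordan domain $\Omega_1$. Slit $\Omega_1$ along the external ray from each pole to $\partial\Omega_1$. Each slit is covered by $O(N)$ of the above disks, and $\partial\Omega_1$ by $O(1)$. The slit domain is therefore exhausted by Jordan domains $Y$, free of poles, whose boundaries have $|q|^{1/2}$-length $O(N^2\sqrt\eps)$. As $\log|q|$ is subharmonic, the isoperimetric inequality of Carleman and Beckenbach--Rad\'o \cite{BR} gives
$$4\pi\int_Y|q|\le\Big(\int_{\partial Y}|q|^{1/2}|dz|\Big)^2.$$
Hence $\|q\|\le CN^4\|q-\cT q\|$. Since $\|\cT\|\le1$, the operators $1-t\cT$ with $0<t<1$ are invertible. The estimate bounds their inverses as $t\to1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:param}]
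Let $\psi(w_1)=c$, and put $r=\gamma|\psi'(w_1)|/16$ and $\Delta=B(c,r)$. Then $\Delta\subset\psi(B(w_1,\gamma/4))$. So $\Delta$ consists of escaping points and contains no $v_j$ with $j\ge2$. Moreover $f^T$ is univalent on it, because $2^T\gamma<5$. By Proposition~\ref{p:regular}, it suffices to bound $\log(1/r)$ by a polynomial.

Following Levin \cite{Le}, put $\phi_a(z)=1/(z-a)$ and
$$F=\sum_{i\ge0}\frac1{Df^i(c)},\qquad H=\sum_{i\ge0}\frac{\phi_{v_{i+1}}}{Df^i(c)}\in\mathcal Q.$$
The identity $\cT\phi_a=(\phi_{f(a)}-\phi_c)/f'(a)$ gives $H-\cT H=F\phi_c$.

We have $\frac{d}{dc}f_c^j(c)=Df^j(c)\sum_{i\le j}1/Df^i(c)$. So the gradient of $c\mapsto G_c(c)$ has modulus $|F|/|\psi'(w_1)|$. This function is positive and harmonic on $B(c,2^{-n})$, and so the gradient is at most $2^{n+1}\gamma$. Thus $|F|\le2^{n+5}r$.

Average the identities $H=\cT^iH+F\sum_{l<i}\cT^l\phi_c$ over $0\le i<I$. By Lemma~\ref{l:resolvent},
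$$\Big\|\sum_{i<I}\cT^iH\Big\|=\|(1-\cT^I)(1-\cT)^{-2}F\phi_c\|\le CN^8|F|.$$
The only pole of $H$ in $\Delta$ is at $c$ and has residue $1$, so $\int_\Delta|H|\ge2\pi r$. Altogether,
\begin{equation}\label{e:flux}
2^{-n-3}\le\sum_{l<I}\int_{f^{-l}(\Delta)}|\phi_c|+CN^8/I.
\end{equation}
Choose $I=2^L=O(2^nN^8)$ so that the last term is at most $2^{-n-4}$.

Let $\delta$ be given by Lemma~\ref{l:scale}, for this $L$ and for a number $S$ chosen below. Consider the escaping points which first enter $B(0,\delta)$ at a given time $t<I$. They lie in sets $g(B(0,\delta))$, where $g$ is an inverse branch of $f^t$ on $B(0,(S-1)\delta)$. Distinct branches have disjoint images, contained in $B(0,4)$. By Koebe's theorem, these points have total area $O(S^{-2})$.

If $r\le\delta^2$, then $f^{-1}(\Delta)\subset B(0,\delta)$, so each set in \eqref{e:flux} has area $O(I/S^2)$. Since $\int_Y|\phi_c|\le C\sqrt{\area Y}$, the sum is $O(I^{3/2}/S)$. This contradicts \eqref{e:flux} if $S$ is a large constant times $2^nI^2$. For this $S$ we therefore have $r>\delta^2$, as required.
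\end{proof}

\subsection{Deciding a pixel}

We treat the two planes together. Let $P_T$ be the polynomial $z\mapsto f_c^T(z)$ or $c\mapsto f_c^T(c)$, and let $X_N=\{|P_N|\le4\}$. We use a second-order version of the classical distance estimate.

\begin{lemma}\label{l:test}
Let $4<|P_T(y)|\le100$, and let $V\ni y$ be the component of the preimage of $B(P_T(y),1/2)$. Then $P_T$ has degree at most $2$ on $V$, and degree $1$ in the parameter plane. There is an absolute constant $C_1$ such that the inequality
\begin{equation}\label{e:test}
|P_T(y)|-4>C_1\big(r|P_T'(y)|+r^2|P_T''(y)|\big)
\end{equation}
implies $B(y,r)\cap X_T=\emptyset$.
\end{lemma}

\begin{proof}
In the dynamical plane the disk $B(P_T(y),1/2)$ contains $v_j$ for at most one $j$, which gives the bound on the degree. In the parameter plane, every component of $\{|P_T|\le2\}$ contains a zero of $P_T$, and all zeros lie in the connected set $\cM\subset\{|P_T|\le2\}$. So $\{|P_T|\le2\}$ is connected, and hence contains all critical points of $P_T$.

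Write $2(P_T-P_T(y))=b\circ\chi$ on $V$. Here $\chi:V\to\DD$ is conformal with $\chi(y)=0$, and $b(\zeta)$ is $\zeta$ or $\zeta(\zeta-a)/(1-\bar a\zeta)$. By Koebe's theorem, $|\chi''(y)|\le4|\chi'(y)|^2$. Separating the cases $|a|\ge1/4$ and $|a|<1/4$, we get
$$\sigma:=\min\big(|P_T'(y)|^{-1},|P_T''(y)|^{-1/2}\big)\le8/|\chi'(y)|.$$
Thus $V\supset B(y,\sigma/32)$. Put $\xi=r|P_T'(y)|+r^2|P_T''(y)|$. For large $C_1$, inequality \eqref{e:test} forces $r\le\sigma/64$, and then $(r/\sigma)^3\le\xi$. By Taylor's formula and Cauchy's estimates, $|P_T-P_T(y)|\le\xi+C(r/\sigma)^3\le C_1\xi$ on $B(y,r)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\textbf{The algorithm.} Let $p$ be the center of the pixel. If $|p|>7$, output $0$. Otherwise put $r=\theta2^{-n}$, where $\theta$ is a small absolute constant. Cover $B(p,2^{-n})$ by boundedly many disks $B(a,r/2)$ which meet it. For each of them, examine the two \emph{samples} $y=a$ and $y=a+r/2$. Values of $P_T$ are computed by Theorem~\ref{t:skip}, with a regularity parameter and a precision which are large polynomials in $n$ and $\log N$. (If $|y|>3$, then at most two iterates matter, and we compute directly.)

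Call a time $T$ \emph{early} if the computation of $P_T(y)$ succeeds and returns a modulus less than $9$. Time $0$ is early. If $N$ is early, put $T=N$. Otherwise, find by bisection a time $T\le N$ which is not early while $T-1$ is.

Now try to verify $|P_T(y)|\le100$ and \eqref{e:test}. A successful run of Theorem~\ref{t:skip} bounds $P_T$ on a disk of radius $2^{-W}$ about $y$. The two derivatives can therefore be found, with rigorous errors, as finite differences of values computed with a higher, still polynomial, precision. Output $0$ if the verification succeeds for at least one sample in every pair, and $1$ otherwise.

\smallskip\noindent\textbf{Correctness.} The running time is polynomial in $n$ and $\log N$. If the output is $0$, then $B(p,2^{-n})\cap X_N=\emptyset$ by Lemma~\ref{l:test}. Conversely, assume that $\dist(p,X_N)>2\cdot2^{-n}$. We show that the output is $0$.

For every sample, $B(y,2^{-n-1})$ is disjoint from $X_N$. If $|P_T(y)|\le100$, then Harnack's inequality for the Green's function bounds $P_T$ on $B(y,2^{-n-2})$. So, for an absolute constant $\theta_0$,
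\begin{equation}\label{e:inside}
|P_T-P_T(y)|<1/2\quad\text{on }B(y,\theta_02^{-n}).
\end{equation}

We claim that for one sample in each pair, the computation of $P_T$ at and near $y$ succeeds whenever $T\le N$ and $|P_T(y)|\le99$. In the parameter plane this is Proposition~\ref{p:param}. In the dynamical plane, let $T_*\le N$ be the last time at which one of the two orbits has modulus at most $100$, and let $V$ be the corresponding domain of Lemma~\ref{l:test}. By \eqref{e:inside}, it contains the disks of radius $r/4$ about both samples. On $V$, the map $f^{T_*}$ is either univalent, or is $f$ composed on both sides with univalent maps. One of the two disks avoids its critical point. By Koebe's theorem, $f^{T_*}$ is univalent on the concentric disk of radius $r/100$, and Proposition~\ref{p:regular} proves the claim.

For this sample, the time we have found satisfies $|P_T(y)|\le99$, and either $T=N$ or $|P_T(y)|>8$. In both cases $|P_T|>4$ on $B(y,\theta_02^{-n})$. Carath\'eodory's inequalities for $\log(P_T/4)$, a function with positive real part, give
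$$2^{-n}|P_T'(y)|+4^{-n}|P_T''(y)|\le C\,(|P_T(y)|-4).$$
For small $\theta$, inequality \eqref{e:test} therefore holds with a factor $2$ to spare. Finally, $\log(1/|P_T'(y)|)$ is bounded above by a polynomial. This follows from regularity in the dynamical plane, and from univalence on the bounded domain $V$ in the parameter plane. So polynomial precision suffices to verify \eqref{e:test}.
\end{proof}

\section{Bounds on the escape time}\label{s:escape}

\subsection{Uniformly discrete maps}
Let $c\in\cM$ and let $f$ be uniformly discrete. Constants may now depend on $c$. The sets $\Omega_k=\{G<2^{-k}\}$ are Jordan domains containing $K_c$. Let $\lambda_k$ be the density of the hyperbolic metric of $\Omega_k$, of curvature $-1$, and let $\rho_k(z)$ be the distance from $z$ to $0$ in this metric. We use three standard facts.
\begin{enumerate}
\item[(H1)] The map $f:\Omega_{k+1}\to\Omega_k$ is conformally equivalent to $\zeta^2$ on $\DD$. Its hyperbolic derivative at $z$ is therefore $\tanh\rho_{k+1}(z)$.
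\item[(H2)] The function $\log\lambda_k$ is $2$-Lipschitz in the metric of $\Omega_k$, by Koebe's theorem.
\item[(H3)] A holomorphic map between hyperbolic disks whose derivative at a point is close to $1$ is close to an isometry on a large ball about that point.
\end{enumerate}
We also use the area method by which Ye \cite{Ye} recently reproved Sullivan's theorem on wandering domains. It rests on the following fact \cite[\S2]{Ye}: removing one point from a hyperbolic plane domain increases its area form by a positive measure of mass at most $2\pi$. Step 2 below is a finite-time version of his argument.

\begin{lemma}\label{l:pass}
There are $\alpha>0$ and $A,R>1$ with the following property. Let $1\le k\le l$, $u\ge Al$, $z\in\Omega_u$, and $\lambda_u(z)\le(1+\alpha)\lambda_k(z)$. Then $\rho_l(f^i(z))\le R$ for some $0\le i\le Ak$, and $\lambda_l(0)\le A\lambda_k(0)$.
\end{lemma}

\begin{proof}
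We choose, in this order, a large absolute constant $R_0$, then $\eps$ and $R_1$, then $\alpha\ll\eps$, and finally $R$ and $A$. For $i\le u-l$, let $\gamma_i$ be the hyperbolic derivative of $f^i:\Omega_u\to\Omega_l$ at $z$. Let $j\ge1$ be the first time with $\gamma_j<1-\eps$, or $j=u-l$ if there is none.

\smallskip\noindent\textbf{Step 1.} \emph{For suitable $\eps$ and $R_1$, there is a hyperbolic ball $E\subset\Omega_u$ of radius $R_0$, centered within $R_1$ of $z$, such that the maps $f^i:E\to\Omega_l$, $i<j$, are injective, have derivative at least $1/2$, and have pairwise disjoint images $E_i$.}

Suppose this fails along a sequence with $\eps\to0$ and $R_1\to\infty$. Let $\pi:\DD\to\Omega_u$ be conformal with $\pi(0)=z$. By (H3), the maps $f^i\circ\pi:\DD\to\Omega_l$ with $i<j$ are asymptotically isometric on compact sets, uniformly in $i$. So for any fixed ball of radius $R_0$ in $\DD$, it is eventually disjointness that fails, say for the times $i$ and $i+p$. The maps $h=(f^i\circ\pi)^{-1}\circ f^{i+p}\circ\pi$ are defined on larger and larger balls. Along a subsequence they converge to an automorphism $\hat h$ of $\DD$ which moves the center of our ball by at most $2R_0$. We have
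\begin{equation}\label{e:return}
f^s\circ\pi\circ h=f^{s+p}\circ\pi\qquad(s\ge i).
\end{equation}
So $f^i\circ\pi$ conjugates $h^q$ to $f^{pq}$. By uniform discreteness and Koebe's theorem, every power $\hat h^q$, $q\ge1$, moves some point of every unit ball by at least $\eta_0/C$. Hence $\hat h$ is a hyperbolic automorphism, with translation length bounded below in terms of $\eta_0$.

Repeat the construction for a ball very far from the axis of $\hat h$, obtaining $i',p',h',\hat h'$. For $s=\max(i,i')$, relation \eqref{e:return} gives
$$f^s\circ\pi\circ h\circ h'=f^{s+p+p'}\circ\pi=f^s\circ\pi\circ h'\circ h.$$
As $f^s\circ\pi$ is eventually injective on any compact set, $\hat h$ and $\hat h'$ commute. So they have the same axis. But then $\hat h'$ moves points far from this axis by more than $2R_0$, a contradiction.

\smallskip\noindent\textbf{Step 2.} \emph{We have $j=O(k)$, and each $E_i$ contains a point at which $\lambda_l=O(\lambda_k)$.}

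For each point $w$ of a $1$-net of $E$, choose two points of $\CC\setminus\Omega_k$ whose distances from $w$ are $\dist(w,\partial\Omega_k)$ and twice that. Let $Y$ be $\Omega_0$ minus the forward orbits of these points. Then $Y$ is $\Omega_0$ with $O(k)$ punctures, $\Omega_k\subset Y$, and $f^{-1}(Y)\subset Y$. On $E$, the hyperbolic density of $Y$ is at least an absolute constant times $\lambda_k$, and $\lambda_k\ge\lambda_u/2$ if $\alpha$ is small. So we can choose $R_0$ such that $\area_Y(E)\ge4\pi$.

Let $\nu$ be the difference of the area forms of $Y\setminus\{c\}$ and $Y$. Since $f$ is a covering over $Y\setminus\{c\}$, the Schwarz lemma gives
$$\area_Y(E_i)\le\area_Y(E_{i+1})+\nu(E_{i+1})\qquad(i+1<j).$$
The sets $E_i$ are disjoint and $\nu$ has mass at most $2\pi$. Hence $\area_Y(E_i)\ge2\pi$ for all $i<j$. These sets lie in $\Omega_1$, and $\area_Y(\Omega_1)=O(k)$. Thus $j=O(k)$. Moreover, the area of $E_i$ is at least $2\pi$ in $\Omega_k$ and is bounded in $\Omega_l$. This gives the second assertion.

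\smallskip\noindent\textbf{Step 3.} For large $A$ we have $j<u-l$, so $\gamma_j<1-\eps$. Put $z_i=f^i(z)$. By (H1),
$$\gamma_j=\frac{\lambda_{l+j}(z)}{\lambda_u(z)}\prod_{i<j}\tanh\rho_{l+j-i}(z_i)\ge\frac1{1+\alpha}\prod_{i<j}\tanh\rho_l(z_i).$$
Therefore $\sum_{i<j}e^{-2\rho_l(z_i)}\ge\eps/4$. In the metric of $\Omega_l$, the disjoint sets $E_i$ have definite area and lie within $R_0+R_1$ of the points $z_i$. So only $O(e^t)$ indices $i<j$ satisfy $\rho_l(z_i)\le t$. The terms with $\rho_l(z_i)>R$ thus contribute $O(e^{-R})$ to the sum. For large $R$, some $i<j$ has $\rho_l(z_i)\le R$. Step 2 and (H2) now give $\lambda_l(0)=O(\lambda_k(0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classes}(a)]
Hyperbolic Julia sets are poly-time \cite{Br1,Re}, so assume that $c\in\cM$ and that there is no attracting cycle. Uniform discreteness excludes indifferent cycles, so $J_c=K_c$. We claim that for some integer $A'$,
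\begin{equation}\label{e:growth}
\lambda_{A'k}(z)>(1+\alpha)\lambda_k(z)\quad\text{for all }k\ge1,\ z\in\Omega_{A'k}.
\end{equation}

If not, Lemma~\ref{l:pass} gives pairs $k<l$ with $l/k\to\infty$ and $\lambda_l(0)\le A\lambda_k(0)$. Subdividing these intervals, we find pairs $k<u$ with $u/k\to\infty$ and $\lambda_u(0)/\lambda_k(0)\to1$. By (H3), $\lambda_u/\lambda_k\to1$ on balls of bounded radius about $0$ in $\Omega_k$. By (H1), $\lambda_{u-1}/\lambda_k\to1$ on their images under $f$. Apply Lemma~\ref{l:pass} with $l=k$ to the points of these images. It shows that every point of the ball $\{\rho_k\le R\}$ returns to this ball in at most $Ak+1$ steps.

Fix a large $q$, and let $t\le q(Ak+1)$ be the time of the $q$-th return of $0$. Far enough along our sequence we have $k+t\le u$, and the ball $U=\{\rho_k<R+1\}$ has diameter at most $2R+3$ in $\Omega_{k+t}$. Follow $U$ through the maps $\Omega_{k+t}\to\dots\to\Omega_k$. Its diameter never increases. At each visit before time $t$ it lies within $3R+4$ of $0$, so by (H1) its diameter is multiplied by at most $\tanh(3R+4)$. For large $q$ we get $f^t(U)\Subset U$. This produces an attracting cycle, and so proves \eqref{e:growth}.

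Now let $z\in K_{c,N}$ and $\dist(z,K_c)\ge2^{-n}$. Then $G(z)<2^{1-N}$, and Harnack's inequality gives $B(z,2^{-n-1})\subset\Omega_{N-3}$. So $\lambda_{N-3}(z)\le2^{n+2}$. As $\lambda_1\ge1/2$, inequality \eqref{e:growth} gives $\log N=O(n)$. Corollary~\ref{c:limit} completes the proof.
\end{proof}

\subsection{Real maps and Siegel maps}

\begin{proof}[Proof of Theorem~\ref{t:real}]
A quadratic map has at most one non-repelling cycle, so for real $c$ its multiplier is real. By \cite{Br1,Re,Br2}, all cycles of $f$ are therefore repelling. By Theorem~\ref{t:classes}(a), for every $\eps>0$ there are $p$ and a disk of radius $r$ on which $|f^p-\mathrm{id}|\le\eps r$. By symmetry, we may assume that this disk contains a disk $B(w,r/2)$ in the upper half-plane $\HH$.

The polynomial $f^p$ and its critical values are real. So its inverse branch with $g(f^p(w))=w$ extends to a map $g:\HH\to\HH$. At the point $w'=f^p(w)$, this map has hyperbolic displacement $O(\eps)$ and hyperbolic derivative $1-O(\eps)$. We show that $f^p$ has a fixed point whose multiplier has modulus $1+o(1)$ as $\eps\to0$.

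Suppose that $g$ has a fixed point in $\HH$. Pass to a disk model in which this point is $0$. Write $g(\zeta)=\zeta b(\zeta)$ with $|b|\le1$, and let $\zeta_0$ correspond to $w'$. If $|\zeta_0|\le1/2$, then $|g'(0)|=1-o(1)$ by (H3). Otherwise $|1-b(\zeta_0)|=O(\eps)(1-|\zeta_0|)$. Since $1-b$ has positive real part, the Schwarz lemma gives
$$|1-g'(0)|\le\frac{1+|\zeta_0|}{1-|\zeta_0|}\,|1-b(\zeta_0)|=O(\eps).$$

Suppose that $g$ has no fixed point in $\HH$. By the Denjoy--Wolff theorem, the bounded sequence $g^q(w')$ converges to a real fixed point $\xi$ of $f^p$. If $\lambda$ is its multiplier, then $|g^q(w')-\xi|\asymp|\lambda|^{-q}$. The hyperbolic steps of the sequence are $O(\eps)$, so $\operatorname{Im}g^q(w')\ge e^{-O(\eps)q}\operatorname{Im}w'$. Hence $|\lambda|\le e^{O(\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classes}(b)]
Let $\Delta$ be the Siegel disk. Its boundary is the closure of the critical orbit, and McMullen \cite[\S4]{Mc} proved that it is uniformly deep in $K_c$: there is $a>0$ such that
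$$\dist(z,K_c)\le C\dist(z,\partial\Delta)^{1+a}\qquad(|z|\le4).$$
Let $z_0\in K_{c,N}\setminus K_c$, and put $d_j=\dist(z_j,K_c)$ for $j\le N$. The map $f$ preserves the hyperbolic metric of $\CC\setminus K_c$, so $d_j\asymp D_jd_0$. It does not contract the hyperbolic metric of $\CC\setminus\overline\Delta$, so $\dist(z_j,\partial\Delta)\le CD_j$. Together these estimates give $d_j\ge d_0^{1+1/a}/C$.

By Harnack's inequality and $G\circ f=2G$, the disks $B(z_j,d_j/10)$ are pairwise disjoint. Comparing areas, we get $N\le Cd_0^{-2-2/a}$. Thus $E_{K_c}(n)\le2^{O(n)}$, and Corollary~\ref{c:limit} applies.
\end{proof}

\end{document}
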